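\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\title{The conjugacy problem for homeomorphisms of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The handlebody group of genus $g$ is the group of isotopy classes of
orientation-preserving homeomorphisms of a $3$--dimensional handlebody of
genus $g$. We prove that it has solvable conjugacy problem for every $g$. In
particular, given a surface homeomorphism and two handlebodies over which it
extends, one can decide whether the two extensions differ by a symmetry of
the homeomorphism.
\end{abstract}

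\maketitle

\section*{Introduction}

Let $V$ be an orientable handlebody of genus $g$, with boundary $\Sigma$. The
\emph{handlebody group} $\HH(V)$ is the group of isotopy classes of
orientation-preserving homeomorphisms of $V$. Restriction to the boundary
identifies it with the subgroup of the mapping class group $\Mod(\Sigma)$
consisting of the classes that extend over $V$. Our main result solves Dehn's
conjugacy problem for these groups.

\begin{theorem}\label{thm:main}
For each $g$, there is an algorithm that decides whether two given elements
of $\HH(V)$ are conjugate in $\HH(V)$.
\end{theorem}

The corresponding problem for $\Mod(\Sigma)$ was solved by Hemion
\cite{Hemion}. This does not settle it for subgroups, since mapping class
groups can contain finitely presented subgroups with unsolvable conjugacy
problem \cite{Bridson}. For $g\leq 1$ the handlebody group is abelian. For
$g=2$, Theorem~\ref{thm:main} follows from the result of Hamenst\"adt and
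Hensel \cite{HH} that the group acts geometrically on a CAT(0) cube complex.
They also showed that the Dehn function is exponential when $g\geq 3$, so
that no such action exists. As far as we know, the conjugacy problem has been
open for every $g\geq 3$.

The difficulty lies with reducible mapping classes, whose centralizers are
large. Our approach comes from McCullough's paper \cite{McC}, which
determines when a product of Dehn twists about disjoint curves extends over a
$3$--manifold. He doubles the manifold along the complement of the curves,
applies Johannson's theory to the resulting manifold with torus boundary, and
carries the conclusion back. We double along the complement of a reduction
system, and obtain a description of all the extendable classes that preserve
it.

A \emph{curve system} is a collection of disjoint, essential, pairwise
nonisotopic simple closed curves. A \emph{meridian} of a $3$--manifold $W$ is
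an essential simple closed curve in $\partial W$ that bounds a disk in $W$,
and a curve system is \emph{disk-busting} if no meridian can be isotoped off
it. We write $\Mod^{\pm}$ for the group of all isotopy classes of
homeomorphisms. Its elements may permute components and punctures, and may
reverse the orientations of any of the components.

\begin{theorem}\label{thm:twists}
Let $W$ be a finite disjoint union of handlebodies of positive genus, and let
$R$ be a disk-busting curve system in $S=\partial W$. Let $E\leq\Mod(S)$ be
the group of classes that preserve $R$ and extend over $W$. Then there are an
$E$--invariant curve system $\Gamma\supseteq R$ and a finite tuple $u$ in
$\Mod^{\pm}(S-\Gamma)$ such that the image of $E$ in $\Mod^{\pm}(S-\Gamma)$
is commensurable with the centralizer of $u$.

Given a bound on the total genus, there are algorithms to find $\Gamma$, $u$
and a finite generating set for $E$, and to decide whether two such pairs
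$(W,R)$ are orientation-preservingly homeomorphic.
\end{theorem}

Thus, up to finite index and up to Dehn twists on the boundary, to extend
over $W$ is to commute with finitely many given homeomorphisms. Commutation
can be handled by surface methods. The Dehn twists, which are the subject of
\cite{McC}, then contribute only a problem about virtually abelian groups.

Theorem~\ref{thm:main} has the following consequence for extensions of a
fixed surface homeomorphism.

\begin{corollary}\label{cor:extensions}
For each $g$ there is an algorithm which, given $f\in\Mod(\Sigma)$ and two
handlebodies $V$ and $V'$ with boundary $\Sigma$ over which $f$ extends,
decides whether some element of the centralizer of $f$ carries $V$ to $V'$.
\end{corollary}

\begin{proof}
Choose $k\in\Mod(\Sigma)$ carrying $V'$ to $V$. A class $z$ commutes with $f$
and carries $V$ to $V'$ exactly when $kz$ lies in $\HH(V)$ and conjugates $f$
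to $kfk^{-1}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The closest earlier algorithms concern the existence of extensions. Casson
and Long \cite{CL} find the minimal compressions of a pseudo-Anosov map, and
Agol and Ren \cite{AR} enumerate those of an arbitrary surface homeomorphism
up to symmetry. Oertel \cite{Oertel} gave a structure theory of
Nielsen--Thurston type for homeomorphisms of handlebodies. The plan of first
solving a problem modulo Dehn twists, and then solving for the twists, is used
in other settings by Rafi, Selinger and Yampolsky \cite{RSY} and by Baroni
\cite{Baroni}.

Our algorithm uses a finite amount of stored information depending on $g$. We
do not claim that it is uniform in $g$, and we give no bound on its running
time. It does not use or solve the conjugacy problem in the quotient
$\operatorname{Out}(\pi_1(V))$.

\section{Centralizers and double cosets}\label{sec:cosets}

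Fix $g\geq 2$. Our surfaces are oriented and may be disconnected. Their
complexity is bounded in terms of $g$, so only finitely many types occur, and
an algorithm may store any finite amount of information about them. We use
the standard algorithms for the word problem in mapping class groups, for
isotopy of curves, and for the Nielsen--Thurston decomposition \cite{BH}.
Whether a curve is a meridian of a handlebody is a word problem in a free
group. When an object is known to exist, and its defining property can be
verified in finite time, we say that it is found \emph{by search}.

The first lemma is an effective form of a standard property of semihyperbolic
groups \cite{AB}.

\begin{lemma}\label{lem:centralizer}
Let $\cA$ be the group $\Mod^{\pm}$ of a surface of finite type. There are
algorithms to decide whether two finite tuples in $\cA$ are simultaneously
conjugate, and to compute a finite presentation of the centralizer $Z(u)$ of
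a finite tuple $u$, with generators given as elements of $\cA$.
\end{lemma}

\begin{proof}
For a connected surface, $\cA$ is a hierarchically hyperbolic group, so it
acts properly and coboundedly on an injective metric space \cite{HHP}. Finite
$\ell^\infty$--products of injective spaces are injective, so there is such
an action in the disconnected case as well. Injective spaces have equivariant
bicombings \cite{Lang}, and therefore $\cA$ is semihyperbolic. That is, there
are an integer $\kappa\geq1$ and, for each $x\in\cA$, a path $s_x$ in the
Cayley graph that starts at $1$ and is eventually constant at $x$, such that
\[
d\bigl(a\,s_x(t),\,s_{axb}(t)\bigr)\leq\kappa\,(|a|+|b|)
\]
for all $a$, $b$, $x$ and $t$. We store the number $\kappa$.

Let $\Theta_r$ be the finite graph whose vertices are the tuples of the given
size with entries of length at most $r$, and which has an edge labeled $s$
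from $w$ to $s^{-1}ws$ for each generator $s$ for which both are vertices.
Suppose that $u$ and $w=x^{-1}ux$ are vertices of $\Theta_r$. Since
$u_ix=xw_i$, we have $d(u_is_x(t),s_x(t))\leq 2\kappa r$. So $s_x$ is the
label of a path from $u$ to $w$ in $\Theta_{r_1}$, where $r_1=2\kappa r$.
This decides conjugacy. It also shows that every element of $Z(u)$ is the
label of a loop at $u$ in $\Theta_{r_1}$.

Now take a loop at $u$ in $\Theta_{r_1}$ whose label is trivial in $\cA$. For
each prefix $x$ of the label, $s_x$ labels a path in $\Theta_{2\kappa r_1}$,
and the paths $s_x$ for consecutive prefixes stay within distance $\kappa$.
So in $\Theta_{r_2}$, where $r_2=2\kappa r_1+2\kappa$, the loop is a product
of conjugates of loops of length at most $2\kappa+2$ with trivial label.
Hence $Z(u)$ is the quotient of $\pi_1(\Theta_{r_2},u)$ by these short loops,
together with one relation for each generator, equating it to a loop in
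$\Theta_{r_1}$ with the same label in $\cA$.
\end{proof}

The lemma also holds for the stabilizer in $\cA$ of a point in a finite set
on which $\cA$ acts computably, such as the set of orientations of the
surface. Indeed, the conjugators from $u$ to $w$ form a coset of $Z(u)$. The
generators of $Z(u)$ tell us whether this coset meets the stabilizer, and the
Reidemeister--Schreier method gives the presentations.

Let $S$ be a closed surface without sphere components, and let $\Gamma$ be a
curve system meeting every component. Let $\cG$ be the stabilizer of $\Gamma$
in $\Mod(S)$, and let
\[
q\colon\cG\to\cA=\Mod^{\pm}(S-\Gamma)
\]
be the restriction. Its kernel is the free abelian group $T$ generated by the
Dehn twists about $\Gamma$. Its image is the subgroup of finite index that
preserves the orientation and the pairing of the punctures. For a finite
tuple $u$ in $\cA$, put $\cG(u)=q^{-1}(Z(u))$. This is an extension of
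$Z(u)\cap q(\cG)$ by $T$, so we can compute a finite presentation for it.

We call a finitely generated subgroup $A\leq\cG$ \emph{tame}, with
\emph{witness} $u$, if
\begin{enumerate}
\item[(i)] $A\cap\cG(u)$ has finite index in $A$, and
\item[(ii)] some subgroup of finite index in $\cG(u)$ has its commutator
subgroup contained in $A$.
\end{enumerate}

\begin{lemma}\label{lem:cosets}
Given generators and witnesses for tame subgroups $A$ and $B$ of $\cG$, and
given $x\in\cG$, one can decide whether $x\in AB$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the witnesses. By (i), the orbit of $u$ under conjugation
by $q(A)$ is finite. From this orbit we compute generators and coset
representatives for $A\cap\cG(u)$, and we do the same for $B$. Replacing $x$
by finitely many other elements, we may assume that $A\leq\cG(u)$ and
$B\leq\cG(v)$.

We have $x\in\cG(u)\,\cG(v)$ exactly when some element of $q(\cG)$ conjugates
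the tuple $(u,v)$ to $(u,\,q(x)vq(x)^{-1})$. We decide this by
Lemma~\ref{lem:centralizer}. If it fails, then $x\notin AB$. Otherwise find
$a\in\cG(u)$ and $b\in\cG(v)$ with $x=ab$. All other such factorizations have
the form $(az)(z^{-1}b)$ with $z\in\cG(u,v)$. Consequently $x\in AB$ if and
only if
\[
(a,b^{-1})\in(A\times B)\,L
\]
in the group $G=\cG(u)\times\cG(v)$, where $L$ is the diagonal copy of
$\cG(u,v)$. We have a finite presentation for $G$, and generators for
$A\times B$ and $L$.

In (ii) we may take the subgroups of finite index to be normal. So
$A\times B$ contains a normal subgroup $N$ of $G$ with $G/N$ virtually
abelian, and $(A\times B)L$ is the full preimage of a product of two
subgroups of $G/N$. A product of two subgroups of a polycyclic-by-finite
group is closed in the profinite topology \cite{LW}. Thus $(A\times B)L$ is
closed in $G$. We search simultaneously for an expression of $(a,b^{-1})$ in
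$(A\times B)L$, and for a finite quotient of $G$ that shows there is none.
One of the two searches succeeds.
\end{proof}

\section{Proof of Theorem~\ref{thm:twists}}\label{sec:twists}

We begin with the existence of $\Gamma$ and $u$. In a solid torus component
of $W$, the system $R$ consists of one curve. We take $\Gamma=R$ there. The
complement is an annulus, whose group $\Mod^{\pm}$ is finite, so such
components may be ignored.

Let $F$ be the complement in $S$ of an open regular neighborhood of $R$, and
let $DW$ be the double of $W$ along $F$. Since $F$ is incompressible, $DW$ is
irreducible and the fundamental groups of the components of $W$ inject. The
boundary of $DW$ has one torus for each curve of $R$. These tori are
incompressible, because no component of $DW$ is a solid torus.

Choose the torus decomposition of $DW$ to be invariant under the reflection
\cite{MS}. As $W$ contains no incompressible torus, each torus of the
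decomposition is the double of an annulus in $W$ with boundary in $F$. These
annuli give the characteristic decomposition of the pair $(W,F)$, which is
unique up to isotopy \cite{JS,Johannson}. Each piece obtained by cutting $W$
along them is one of the following:
\begin{enumerate}
\item a solid torus, meeting $F$ in annuli;
\item an $I$--bundle over a surface of negative Euler characteristic, meeting
$F$ in its $\partial I$--bundle;
\item a piece whose double is a hyperbolic piece $Q$ of $DW$, in which
$F\cap Q$ is totally geodesic.
\end{enumerate}
Let $\Gamma$ consist of $R$ and the boundary circles of the annuli, with
parallel copies identified. It is $E$--invariant. Write $S-\Gamma=S_2\cup
S_3$, where $S_i$ is the union of the components that lie in pieces of type
$(i)$.

We claim that $E$ acts on $S_3$ through a finite group. Extend each $h\in E$
to $DW$ by its mirror image. By Mostow rigidity, for $h$ in a subgroup of
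finite index the extension preserves each hyperbolic piece $Q$ and acts on
$\pi_1(Q)$ by an inner automorphism. We may also assume that $h$ preserves
each component $F_0$ of $F\cap Q$. Since $F_0$ is imbedded, two-sided and
totally geodesic, $\pi_1(F_0)$ is its own normalizer in $\pi_1(Q)$. So $h$
acts on $\pi_1(F_0)$ by an inner automorphism, and is isotopic to the
identity on the interior of $F_0$. This proves the claim.

Let $\sigma$ be the free involution of $S_2$ that exchanges the endpoints of
each $I$--fiber, extended by the identity on $S_3$. A homeomorphism of an
$I$--bundle that preserves the $\partial I$--bundle is isotopic to a
fiber-preserving one \cite[Lemma~3.5]{Waldhausen}. Hence the image of $E$
commutes with $\sigma$. Conversely, a homeomorphism of the base that is the
identity near the boundary lifts to the $I$--bundle, and extends by the
identity to an element of $E$. The restrictions of these elements form a
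subgroup of finite index in the centralizer of $\sigma$ in $\Mod^{\pm}(S_2)$.
This is immediate for product bundles, and follows from \cite{BC} for twisted
ones.

Let $u$ consist of $\sigma$ and the Dehn twists about finitely many curves
that fill the components of $S_3$ other than pairs of pants. Then $Z(u)$ also
acts on $S_3$ through a finite group. The elements just constructed have
finite index both in $Z(u)$ and in the image of $E$, so these groups are
commensurable.

For the algorithms we use a version of Whitehead's method \cite{Whitehead}. A
\emph{cut system} is a collection of disjoint disks that cuts each component
of $W$ into one ball. The \emph{weight} of a disk, or of a subdisk, is the
number of points in which it meets $R$. Let $\mathcal{X}_b$ be the graph
whose vertices are the isotopy classes of cut systems that can be represented
by disks of weight at most $b$. Two vertices are adjacent when they have
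disjoint representatives.

This graph is connected. For let $\cD$ and $\cD'$ be two such systems, meeting
transversely. By irreducibility we may assume that they meet only in arcs.
Among the outermost subdisks of both systems choose one, $\delta$, of least
weight, say in $\cD'$. Its arc of intersection divides a disk $D_0$ of $\cD$
into two subdisks. Each of these contains an outermost subdisk, so has weight
at least that of $\delta$. Therefore both disks obtained by surgery of $D_0$
along $\delta$ have weight at most $b$. One of them can replace $D_0$ to give
a cut system, which is disjoint from $\cD$ and meets $\cD'$ in fewer arcs.
Induction gives a path from $\cD$ to $\cD'$.

An essential curve disjoint from a cut system $\cD$ is a meridian, so it must
cross $R$. Thus $\partial\cD\cup R$ fills $S$. It follows that each vertex of
$\mathcal{X}_b$ has finitely many neighbors, which we can list. It also
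follows that there are finitely many diagrams $(S,\partial\cD,R)$ up to
homeomorphism, and that we can list the finitely many mapping classes from one
diagram to another. Each of these classes extends over $W$. So $E$ acts on the
connected graph $\mathcal{X}_b$ with finite stabilizers and finite quotient.
Exploring outward from one vertex, we compute the quotient and a generating
set for $E$.

Given a second pair $(W',R')$, choose $b$ so that both graphs are nonempty.
The pairs are homeomorphic exactly when the diagram of a vertex for $(W',R')$
occurs in the quotient for $(W,R)$, and in that case we obtain a
homeomorphism.

Finally, $\Gamma$ and $u$ are found by search. We can check on generators that
$E$ preserves $\Gamma$. If the orbit of $u$ under conjugation by $E$ is
finite, we can compute it and find generators for the stabilizer of $u$. If
the image of that stabilizer has finite index in $Z(u)$, then coset
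enumeration in the presentation from Lemma~\ref{lem:centralizer} verifies
this. The proof of Theorem~\ref{thm:twists} is complete.

\medskip
We note that $E$ is tame in the stabilizer $\cG$ of $\Gamma$, with witness
$u$. Condition (i) is part of commensurability. For (ii), let $E_1$ consist
of the elements of $E\cap\cG(u)$ that preserve each curve of $\Gamma$. Then
$E_1T$ has finite index in $\cG(u)$, and $T$ is central in it, so its
commutator subgroup lies in $E$.

\section{Compression bodies}\label{sec:cbodies}

Let $X$ be a compact surface, and let $\Delta$ be a curve system in $X$, in
which we allow boundary-parallel curves. Attaching $2$--handles to
$X\times[0,1]$ along $\Delta$, and filling in any spheres, gives a
compression body. We call the set $\cN$ of noncontractible simple closed
curves in $X$ that bound disks in it a \emph{compression} of $X$. The
\emph{inner surface} $X^-$ is obtained by surgering $X$ along $\Delta$ and
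discarding spheres and disks.

The compression body depends only on $\cN$. A homeomorphism that carries one
compression to another extends over the compression bodies, uniquely up to
isotopy (see \cite{Bonahon} and \cite[Section~3]{McC}). It therefore induces
a mapping class between the inner surfaces. If the homeomorphism is the
identity on $\partial X$, the induced class is defined relative to
$\partial X^-$. A \emph{marked compression} is a compression together with a
system of nonperipheral curves in its inner surface. Equality of marked
compressions is decidable: we test the curves that generate each compression
for membership in the other, and then compare the markings.

Suppose now that each component of $X$ has negative Euler characteristic, and
that $\varphi$ is a periodic orientation-preserving homeomorphism of $X$. Let
$K$ be the group of mapping classes of $X$, relative to $\partial X$, that
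are represented by homeomorphisms which commute with $\varphi$ and are the
identity near $\partial X$.

\begin{lemma}\label{lem:periodic}
\textup{(a)} The group $K$ is finitely generated. Its image in the mapping
class group of the interior of $X$ has finite index in the centralizer of
$\varphi$.

\textup{(b)} There are finitely many $K$--orbits of $\varphi$--invariant
marked compressions.

\textup{(c)} Let $G\leq K$ be the stabilizer of a $\varphi$--invariant marked
compression $(\cN,\Gamma_X)$. Then the image of $G$ in
$\Mod(X^-,\partial X^-)$ is finitely generated. Let $X_1$ be the union of the
components of negative Euler characteristic of $X^-$ cut along $\Gamma_X$.
Then the image of $G$ contains a subgroup $K^-$, supported on $X_1$, whose
image in the mapping class group of the interior of $X_1$ has finite index in
the centralizer of the class induced by $\varphi$.
\end{lemma}

\begin{proof}
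A mapping class of the interior of $X$ that commutes with $\varphi$ has a
representative that commutes with $\varphi$. Up to finite index and finite
kernel, the centralizer is the mapping class group of the quotient orbifold
\cite{MH}. If the class preserves each boundary circle, an equivariant
isotopy makes the representative the identity near $\partial X$. The kernel
of the map from $K$ to the centralizer consists of boundary twists. This
gives (a).

For (b), we first show that an invariant compression $\cN$ is generated by an
invariant curve system. Give $X$ an invariant hyperbolic metric with geodesic
boundary. Two shortest members of $\cN$ cannot cross. Otherwise, the surgery
of Section~\ref{sec:twists}, with length in place of weight, would produce two
shorter curves that bound disks, and one of them would be noncontractible.
Surger $X$ along the orbit of a shortest member, extend $\varphi$ over the
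capping disks by coning, discard spheres and disks, and repeat, using flat
metrics on any tori and annuli that appear. If a curve chosen at a later stage
passes through the center of a cap, replace it by the two boundary circles of
a small invariant neighborhood. In this way all the curves can be taken to lie
in $X$, where they form an invariant system $\Delta$ that generates $\cN$.

In the same way, we realize $\Gamma_X$ invariantly in $X^-$ and lift it to an
invariant system $\widetilde\Gamma$ in $X$ that is disjoint from $\Delta$.
The pair $(\Delta,\widetilde\Gamma)$ determines the marked compression. It
projects to a labeled system of boundedly many disjoint curves and arcs in
the quotient orbifold, and there are finitely many such systems up to
homeomorphism. Now (b) follows from (a).

For (c), let $X_0$ be $X$ cut along $\Delta\cup\widetilde\Gamma$. We obtain
$X_1$ from $X_0$ by capping the circles that come from $\Delta$ and
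discarding some components. Consider the homeomorphisms of the retained
components of $X_0$ that commute with $\varphi$ and are the identity near the
boundary. They extend by the identity to elements of $G$, and we let $K^-$ be
the group they induce on $X^-$. On quotient orbifolds, capping a circle
replaces a boundary component by a cone point or an ordinary point. This
induces a surjection of pure mapping class groups. By (a), applied to $X_0$
and to $X_1$, the image of $K^-$ has finite index in the centralizer on the
interior of $X_1$. The image of $G$ acts on the interior of $X_1$ by a group
lying between the image of $K^-$ and that centralizer. The kernel of this
action is virtually a group of twists about $\Gamma_X\cup\partial X^-$, apart
from a finite action on annuli and tori. A closed torus component carrying no
marking can occur only if $X$ is closed. There the same argument applies,
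with the centralizer of the induced map in $\mathrm{SL}_2(\mathbb{Z})$, which
is finitely generated and in which the image of $G$ has finite index. So the
image of $G$ is finitely generated.
\end{proof}

Up to conjugacy, there are finitely many pairs $(X,\varphi)$ in which $X$ is
an essential subsurface of $\Sigma$. For each of them we store generators for
$K$, one representative of each orbit in (b), and generators for the image in
(c) of the stabilizer of each representative. Any given pair can be
identified with a stored pair by search. Given an invariant marked
compression, we can then find by search an element of $K$ that carries it to
a stored representative. Consequently, \emph{we can decide whether two
invariant marked compressions lie in the same $K$--orbit, find an element
carrying one to the other if they do, and compute generators for the image of
the stabilizer.}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

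We identify a handlebody with boundary $\Sigma$ with its set of meridians, so
that $\Mod(\Sigma)$ acts on such handlebodies. Let $f,f'\in\HH(V)$. By
Lemma~\ref{lem:centralizer} we decide whether they are conjugate in
$\Mod(\Sigma)$. If they are not, we are done. Otherwise, find $k$ with
$f'=kfk^{-1}$ and put $V'=k^{-1}(V)$. Then $f$ extends over both $V$ and
$V'$. The classes $f$ and $f'$ are conjugate in $\HH(V)$ exactly when some
element of the centralizer $Z(f)\leq\Mod(\Sigma)$ carries $V$ to $V'$.

We first replace $Z(f)$ by a convenient subgroup. Let $R$ be the canonical
reduction system of $f$ \cite{BLM}, which may be empty. Write the complement
of an open regular neighborhood of $R$ as $X\cup Y$, where the first return
maps of $f$ are periodic on the components of $X$ and pseudo-Anosov on those
of $Y$. Isotope $f$ so that it restricts to a periodic homeomorphism
$\varphi$ of $X$, and is periodic on $\partial Y$. Then $Z(f)$ contains three
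subgroups, which commute with each other:
\begin{enumerate}
\item the group $T_f$ of products of Dehn twists about $R$ that commute with
$f$;
\item the group $K$ of Section~\ref{sec:cbodies}, extended by the identity;
\item a group $P$ with one generator for each $f$--orbit of components of
$Y$, which is supported on that orbit and agrees there with a positive power
of $f$.
\end{enumerate}
The product $Z_0=T_fKP$ has finite index in $Z(f)$. Indeed, $Z(f)$ preserves
$R$, and the centralizer of a pseudo-Anosov class is virtually cyclic. So by
Lemma~\ref{lem:periodic}(a), every element in some subgroup of finite index
agrees on $\Sigma-R$ with an element of $KP$. The two differ by a product of
twists about $R$, which commutes with $f$.

We have generators for $T_f$ and $K$, and we find generators for $P$ by
search. Coset enumeration gives $z_1,\ldots,z_m$ with $Z(f)=\bigcup Z_0z_i$.
Since $f$ extends over each $z_i(V)$, it suffices to solve the following
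problem.
\begin{quote}
Given handlebodies $V$ and $V'$ over which $f$ extends, decide whether some
$z\in Z_0$ carries $V$ to $V'$.
\end{quote}

Next we compress $V$ in the complement of $R$. Cut $V$ along disks bounded by
the curves of $R$ that are meridians, and discard any balls. If the complement
of the remaining curves of $R$ in the boundary is not $\pi_1$--injective, find
a compressing disk for it by search, cut along it, discard balls, and repeat.
Injectivity is decidable: a closed surface of positive genus never injects,
and for a surface with boundary we compute the rank of the image. The process
ends with a union $W$ of handlebodies of positive genus. After parallel copies
are identified, the remaining curves of $R$ form a disk-busting system $R^-$
in $S=\partial W$.

The disks we have used generate compressions $\cN_X$ of $X$ and $\cN_Y$ of
$Y$. By incompressibility of $S-R^-$, these consist of all the meridians of
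$V$ that lie in $X$ and in $Y$, so they do not depend on our choices. The
surface $S$ is the union of $X^-$, $Y^-$ and annuli. Apply the same
construction to $V'$, and mark the results with primes. A class $z\in Z_0$
carries $V$ to $V'$ if and only if
\begin{itemize}
\item it carries $\cN_X$ and $\cN_Y$ to $\cN'_X$ and $\cN'_Y$, and
\item the induced class $S\to S'$ extends to a homeomorphism $W\to W'$.
\end{itemize}

By Theorem~\ref{thm:twists} we decide whether there is an
orientation-preserving homeomorphism $x\colon(W,R^-)\to(W',R'^-)$. If there
is none, the answer is no. Otherwise, let $E$, $\Gamma$ and $u$ be given by
Theorem~\ref{thm:twists} for $(W,R^-)$, and put $\Gamma'=x(\Gamma)$. Since
$\Gamma$ is $E$--invariant, every orientation-preserving homeomorphism
$(W,R^-)\to(W',R'^-)$ carries $\Gamma$ to $\Gamma'$. For the same reason, the
classes induced by $f$ preserve $\Gamma$ and $\Gamma'$. So the curves of
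$\Gamma-R^-$ give $f$--invariant marked compressions $(\cN_X,\Gamma_X)$ and
$(\cN_Y,\Gamma_Y)$, and likewise for $V'$. Any solution $z$ must carry the
marked compressions for $V$ to those for $V'$.

The groups $T_f$ and $P$ preserve all four marked compressions, and $K$
preserves those of $Y$. So the answer is no unless
$(\cN_Y,\Gamma_Y)=(\cN'_Y,\Gamma'_Y)$ and some element of $K$ carries
$(\cN_X,\Gamma_X)$ to $(\cN'_X,\Gamma'_X)$. We decide this as in
Section~\ref{sec:cbodies}. If there is such an element, we replace $V$ by its
image under it, and transport $W$, $E$, $u$ and $x$ accordingly.

Now the marked compressions for $V$ and $V'$ coincide. If $S$ is empty, then
$V=V'$ and the answer is yes. Otherwise we may identify $S'$ with $S$ and
$\Gamma'$ with $\Gamma$, and regard $x$ as an element of the stabilizer $\cG$
of $\Gamma$ in $\Mod(S)$. Every solution lies in $T_fGP$, where $G$ is the
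stabilizer of $(\cN_X,\Gamma_X)$ in $K$. Let $D\leq\cG$ be the group induced
on $S$ by $T_fGP$. By Section~\ref{sec:cbodies}, we have a finite generating
set for $D$. An element $d\in D$ preserves $R^-$, so it extends to a
homeomorphism $W\to W'$ exactly when $x^{-1}d\in E$. Therefore a solution
exists if and only if
\[
x\in DE.
\]
We saw in Section~\ref{sec:twists} that $E$ is tame. By
Lemma~\ref{lem:cosets}, it remains only to find a witness for $D$.

Let $\hat f$ be the class induced by $f$ on $S-\Gamma$. Write
$S-\Gamma=X_1\cup Y_1$, where $X_1$ is the union of the components of
negative Euler characteristic that lie in $X^-$. The components of $Y_1$ lie
in $Y^-$ or are annuli. Compute the canonical reduction of $\hat f$ on $Y_1$,
and choose finitely many curves that fill its periodic pieces, other than
annuli and pairs of pants. Let $v$ be the tuple consisting of $\hat f$ and
the Dehn twists about these curves.

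The image of $D$ commutes with $\hat f$. On the components of $Y_1$ that are
not annuli, $T_f$ and $G$ act trivially, and each generator of $P$ acts on
each component as a power of $\hat f$. A further power of $\hat f$ is the
identity on all the periodic pieces. So a subgroup of finite index in $D$
fixes the chosen curves, which verifies condition (i).

On $Y_1$, the centralizer of $v$ is virtually generated by products of twists
about the reducing curves of $\hat f$ and by powers of $\hat f$ on the orbits
of its pseudo-Anosov pieces. Suitable powers of these generators lift to an
abelian subgroup $B$ of $\cG(v)$ supported on $Y_1$. On $X_1$, the centralizer
of $v$ is that of $\hat f$. By Lemma~\ref{lem:periodic}(c), a subgroup of
finite index in it is the image of a group $K^-\leq D$ supported on $X_1$.
Hence $TBK^-$ has finite index in $\cG(v)$, where $T$ is the group of twists
about $\Gamma$. The three factors commute with each other, and $T$ and $B$ are
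abelian. So the commutator subgroup of $TBK^-$ is that of $K^-$, and lies in
$D$. This verifies condition (ii), and completes the proof of
Theorem~\ref{thm:main}.

\end{document}
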